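\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Nonstandard Moderate Deviations for the Laguerre Ensemble\\ with Measurable Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a moderate deviation principle for the weighted spectral measure of the Laguerre $\beta$-ensemble, when the parameter grows faster than the matrix size or proportionally to it. Earlier principles concern only the moments. Ours holds for the measure itself, at every moderate speed, after centering by the Marchenko-Pastur law with the finite-$n$ ratio. For $\beta\le2$ all locally bounded Borel test functions are allowed. For $\beta>2$ we require locally finite $s$-variation for some $s<2$, and we show that continuity is not sufficient in general. A CLT holds for the same test functions. The main estimate bounds the total variation distance between the mean spectral measure and the Marchenko-Pastur law by $n^{-\min(1,2/\beta)+o(1)}$.
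\end{abstract}

\section{Introduction}

For $\beta>0$ and $\gamma>(n-1)\beta/2$, the Laguerre ensemble is the law of $(\lambda_1,\dots,\lambda_n)\in(0,\infty)^n$ with density proportional to
\begin{align}\label{eq:density}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n\lambda_i^{\gamma-(n-1)\beta/2-1}e^{-\lambda_i/2}.
\end{align}
For $\beta=1,2$ these are the eigenvalues of real and complex Wishart matrices. We are mainly interested in the nonstandard scaling $\gamma=\gamma_n\gg n$. In this regime the standardized eigenvalues follow the semicircle law $\musc$ \cite{BY88}, and for very large $\gamma_n$ the whole ensemble is close to the Gaussian one \cite{JL15}.

The weighted spectral measure $\mu_n$ of a matrix $X_n$ is given by $\int f\,d\mu_n=f(X_n)_{1,1}$. Its large deviations were studied in \cite{GR11}, and Nagel \cite{Nag13} obtained a moderate deviation principle (MDP) for the classical ensembles in the topology of moments. The starting point of this paper is the work of G\"otz and Nagel \cite{GN25} on the scaling $\gamma_n\gg n$. Their Theorem 2.2 is an MDP with speed $b_n$ for the moments of $\sqrt{n\beta/(2b_n)}\,(\mu_n-\musc)$, under the condition
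\begin{align}\label{eq:xi}
\xi_n:=\frac{n\beta}{2\sqrt{b_n\gamma_n}}\longrightarrow\xi\in[0,\infty).
\end{align}
They also prove a central limit theorem (CLT) for polynomials when $\gamma_n$ is at least of order $n^2$. Under the standard scaling, CLTs are known for $C^1$ functions with centering at the mean \cite{Duy18}, and for regular functions of sample covariance matrices \cite{ORS11}. For Wigner matrices, bounded variation suffices \cite{ES16}. Other recent work on spectral measures treats the Jacobi ensemble \cite{MMW23} and the high temperature regime \cite{GN26}.

Our main result, Theorem \ref{thm:MDP}, is an MDP for the measures themselves, and it does not need \eqref{eq:xi}. For $0<\beta\le2$ its topology is generated by all locally bounded Borel functions. This is the strength known for empirical measures of independent samples \cite{dA94}. For every $\beta>0$ we can treat polynomials, indicators of intervals and H\"older functions of exponent above $1/2$, so that \cite[Theorem 2.2]{GN25} follows by contraction. Theorem \ref{thm:CLT} is the corresponding CLT. We are not aware of an earlier MDP for $\mu_n$ with non-polynomial test functions, under any scaling.

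Condition \eqref{eq:xi} disappears once the right centering is used. The difficulty lies in the test functions: a merely measurable function can detect oscillations of the eigenvalue density on the scale of the spacings. We bound these oscillations for all $\beta$ in Theorem \ref{thm:TV}. The proof uses the tridiagonal model of \cite{DE02} and the phase function developed in \cite{VV09,JV11}.

The results are stated in Section \ref{sec:results}. Section \ref{sec:tri} sets up the tridiagonal model and its phase function, and Section \ref{sec:proofs} contains the proofs.

\section{Results}\label{sec:results}

Throughout, $\beta>0$ is fixed, $\beta'=\beta/2$, and
\begin{align}\label{eq:tau}
\tau_n:=\frac{n\beta}{2\gamma_n}\longrightarrow\tau\in[0,1).
\end{align}
The nonstandard scaling is the case $\tau=0$. As in \cite{GN25}, we put
\begin{align*}
\tilde\lambda_i=\frac{\lambda_i-2\gamma_n}{\sqrt{2\gamma_nn\beta}},\qquad
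\mu_n=\sum_{i=1}^nw_i\delta_{\tilde\lambda_i},\qquad
\bar\mu_n=\frac1n\sum_{i=1}^n\delta_{\tilde\lambda_i},
\end{align*}
where $(w_1,\dots,w_n)$ is Dirichlet$(\beta',\dots,\beta')$ distributed and independent of the eigenvalues. In particular $\EE\mu_n=\EE\bar\mu_n$. The standardized Marchenko-Pastur law is
\begin{align}\label{eq:MP}
\sigma_\tau(dx)=\frac{\sqrt{(4-(x-\sqrt\tau)^2)_+}}{2\pi(1+\sqrt\tau x)}\,dx,
\end{align}
so that $\sigma_0=\musc$. We write $\nu(f)=\int f\,d\nu$ and $V(f)=\sigma_\tau(f^2)-\sigma_\tau(f)^2$.

\subsection{Nonstandard Convergence of the Mean Spectral Measure}

\begin{thm}\label{thm:TV}
For every $\beta>0$ and $0<\kappa<\min(1,2/\beta)$ we have
$\|\EE\mu_n-\sigma_{\tau_n}\|_{\TV}=O(n^{-\kappa})$.
\end{thm}

For even $\beta$, Desrosiers and Forrester \cite{DF06} found oscillations of order $n^{-2/\beta}$ in the density of the Gaussian ensemble and of the Laguerre ensemble with $\gamma_n-n\beta'$ fixed. Their integral formulas are specific to even $\beta$. As we show in Section \ref{sec:failproof}, their result implies that the exponent $2/\beta$ in Theorem \ref{thm:TV} cannot be increased for even $\beta\ge4$.

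\subsection{Nonstandard Moderate Deviations for the Spectral Measure}

A function $f$ has finite $s$-variation on an interval if the sums $\sum_i|f(x_{i+1})-f(x_i)|^s$ are bounded over all increasing sequences in that interval. Our class of test functions is
\begin{align*}
\mathcal F_\beta=\begin{cases}
\{f:\RR\to\RR\text{ Borel and locally bounded}\},&\beta\le2,\\
\{f:\RR\to\RR\text{ of finite $s$-variation on compact intervals, for some }s\in[1,2)\},&\beta>2.
\end{cases}
\end{align*}
It is an algebra which contains the polynomials and the indicators of intervals. Let $\mathcal M_0^c$ be the space of finite signed Borel measures on $\RR$ with compact support and total mass zero. We give it the topology and the $\sigma$-algebra generated by the maps $\nu\mapsto\nu(f)$, $f\in\mathcal F_\beta$.

Random elements $\nu_n$ satisfy a \emph{large deviation principle} (LDP) with speed $b_n$ and good rate function $\mathcal I$ if the sets $\{\mathcal I\le a\}$ are compact and, for all measurable $\Gamma$,
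\begin{align*}
-\inf_{\Gamma^\circ}\mathcal I\le\liminf_{n\to\infty}\frac1{b_n}\log P(\nu_n\in\Gamma)\le\limsup_{n\to\infty}\frac1{b_n}\log P(\nu_n\in\Gamma)\le-\inf_{\overline\Gamma}\mathcal I.
\end{align*}

\begin{thm}\label{thm:MDP}
Let $b_n\to\infty$ and $b_n/n\to0$. Then
\begin{align}\label{eq:nu}
\nu_n=\sqrt{\frac{n\beta}{2b_n}}\,(\mu_n-\sigma_{\tau_n})
\end{align}
satisfies the LDP in $\mathcal M_0^c$ with speed $b_n$ and good rate function
\begin{align*}
\mathcal I(\nu)=\frac12\int\Big(\frac{d\nu}{d\sigma_\tau}\Big)^2d\sigma_\tau\quad\text{if }\nu\ll\sigma_\tau,\qquad\mathcal I(\nu)=\infty\quad\text{otherwise}.
\end{align*}
\end{thm}

It is observed in \cite{GN25} that such measures have diverging total variation, so that no realization of the sequence converges weakly. This does not conflict with the theorem, since a basic neighborhood involves only finitely many test functions.

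The corrective measure of \cite{GN25},
\begin{align*}
\rho_\xi(dx)=\frac{\xi}{2\pi}\frac{x(x^2-3)}{\sqrt{4-x^2}}\mathbf 1_{(-2,2)}(x)\,dx,
\end{align*}
is $\xi$ times the derivative of $\sigma_\tau$ with respect to $\sqrt\tau$ at $0$. It reappears if we center by $\musc$.

\begin{cor}\label{cor:sc}
Suppose in addition that $\tau=0$ and that \eqref{eq:xi} holds. Then $\sqrt{n\beta/(2b_n)}\,(\mu_n-\musc)$ satisfies the LDP in $\mathcal M_0^c$ with speed $b_n$ and good rate function $\nu\mapsto\mathcal I(\nu-\rho_\xi)$.
\end{cor}

The moment map is continuous on $\mathcal M_0^c$. Hence the contraction principle and Parseval's identity give \cite[Theorem 2.2]{GN25} for every $\beta>0$. When $\xi_n\to\infty$, the centering by $\musc$ has to be given up. Indeed, $\sigma_{\tau_n}$ has third moment $\sqrt{\tau_n}$, so the two centerings lead to third moments that differ by $\xi_n$.

\subsection{Nonstandard Central Limit Theorem for the Spectral Measure}

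\begin{thm}\label{thm:CLT}
For every $f\in\mathcal F_\beta$,
\begin{align*}
\sqrt{n\beta/2}\,\big(\mu_n(f)-\sigma_{\tau_n}(f)\big)\xrightarrow[n\to\infty]{d}\mathcal N\big(0,V(f)\big).
\end{align*}
If $n\beta/(2\sqrt{\gamma_n})\to\zeta\in[0,\infty)$, then $\sigma_{\tau_n}$ may be replaced by $\musc$, and the limit becomes $\mathcal N(\rho_\zeta(f),V(f))$.
\end{thm}

For polynomials, the second statement is \cite[Theorem 2.3]{GN25}.

\subsection{On the dependence of the test functions on $\beta$}

For large $\beta$, the MDP can fail even in the weak topology.

\begin{prop}\label{prop:fail}
Let $\beta\ge6$ be an even integer and $b_n=n^{1/4}$. There are a sequence $\gamma_n\gg n$ and a bounded continuous $f$ such that $\limsup_n b_n^{-1}\log P(|\nu_n(f)|\ge1)=0$.
\end{prop}

We do not determine the exact threshold. By Theorem \ref{thm:TV}, the bias is negligible for all bounded Borel functions when $\beta<4$, but our bound on their fluctuations needs $\beta\le2$. Whether Theorem \ref{thm:MDP} holds with Borel test functions for $2<\beta\le4$ remains open.

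\section{Tridiagonal representations}\label{sec:tri}

From now on $n$ is large. The constants $C,c>0$ may depend on $\beta$, on the sequence $(\gamma_n)$, and on fixed exponents and test functions. They do not depend on $n$ or on the variables $y,k,j$ below.

\subsection{Random spectral measures}

Let $p=\gamma_n/\beta'$, $q=p-n$ and $a_k=q+k$. By \eqref{eq:tau}, $q\asymp p$. Take independent variables
\begin{align*}
\beta'A_k\sim\mathrm{Gamma}(\beta'a_k)\quad(1\le k\le n),\qquad\beta'B_k\sim\mathrm{Gamma}(\beta'k)\quad(1\le k<n)
\end{align*}
of unit scale, and set $B_n=0$. Let $\mathcal L$ be the symmetric tridiagonal matrix with $\mathcal L_{k,k}=A_k+B_k$ and $\mathcal L_{k,k+1}=\sqrt{A_{k+1}B_k}$. This is the matrix of \cite{DE02}, divided by $\beta$ and with reversed indices. By that paper, its spectral measure $\hat\mu_n$ at the last unit vector has the law of $\sum_iw_i\delta_{\lambda_i/\beta}$. We therefore take $\mu_n$ to be the image of $\hat\mu_n$ under $y\mapsto x=(y-p)/\sqrt{np}$.

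For $y>0$ put
\begin{align*}
u=\frac{y-q}2,\qquad t_k=k-\frac{u^2}y.
\end{align*}
Under the same change of variable, $\sigma_{\tau_n}$ corresponds to the density
\begin{align}\label{eq:sigmahat}
\hat\sigma(y)=\frac{\sqrt{(t_n)_+}}{\pi n\sqrt y},\qquad\text{where}\quad t_n=\frac{np}{4y}\big(4-(x-\sqrt{\tau_n})^2\big).
\end{align}
On its support we have $y\asymp p$.

Gaussian elimination shows that the pivots of $y-\mathcal L$ are $R_k-B_k$, where
\begin{align}\label{eq:riccati}
R_1=y-A_1,\qquad R_{k+1}=y-\frac{A_{k+1}R_k}{R_k-B_k}.
\end{align}
For fixed $y$, the pivots and the $R_k$ are almost surely nonzero. By Sylvester's law of inertia, the number of positive pivots is the number of eigenvalues below $y$. Moreover,
\begin{align}\label{eq:stieltjes}
\int\frac{d\hat\mu_n(\lambda)}{y-\lambda}=\frac1{R_n(y)}.
\end{align}
We separate \eqref{eq:riccati} into a deterministic M\"obius map and two random dilations:
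\begin{align}\label{eq:split}
T_k(R)=y-\frac{a_kR}{R-k},\qquad S_k=T_k\Big(\frac k{B_k}R_k\Big),\qquad R_{k+1}=y+\frac{A_{k+1}}{a_k}(S_k-y).
\end{align}

\subsection{The phase function}

The following construction is a version of the one in \cite{VV09,JV11}. For a fine analysis of the Gaussian case, see \cite{LP25}.

For $\Im r>0$, the \emph{$r$-angle} of $R\in\RR\cup\{\infty\}$ is the number $\vt$ modulo $2\pi$ with
\begin{align*}
e^{i\vt}=\frac{R-r}{R-\bar r},\qquad\text{equivalently}\qquad R=\Re r-\Im r\,\cot(\vt/2).
\end{align*}
Let $\Phi^\psi_\eta:\RR\to\RR$ be the flow at time $\eta$ of the vector field
\begin{align*}
X_\psi=\big(\cos\psi-\cos(\vt-\psi)\big)\partial_\vt.
\end{align*}
It fixes the points of $2\pi\ZZ$. Differentiation in $\ell$ shows that the dilation $R\mapsto x_0+e^\ell(R-x_0)$ acts on $r$-angles as $\Phi^\psi_{\ell/\sin\psi}$, where $\psi=\arg(r-x_0)$.

For $t_k\ne0$ we use the reference point and the angles
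\begin{align*}
r_k=u+i\sqrt{y|t_k|},\qquad\psi_k=\arg r_k,\qquad\psi_k'=\arg(r_k-y).
\end{align*}
Let $\hat T_k:\RR\to\RR$ be the increasing continuous lift of the action of $T_k$ on $r_k$-angles with $\hat T_k(0)\in(0,2\pi)$. The pole of $T_k$ is $k$. So if $\vt$ is an angle of $R\in\RR\setminus\{k\}$, then
\begin{align}\label{eq:floor}
\lfloor\hat T_k(\vt)/2\pi\rfloor-\lfloor\vt/2\pi\rfloor=\mathbf 1_{\{R>k\}}.
\end{align}
Define $\chi_k\in[0,\pi]$ as the arccosine of $(k-u)/\sqrt{ka_k}$, the argument being truncated to $[-1,1]$. We have
\begin{align}\label{eq:fixed}
ka_k-(k-u)^2=yt_k,\qquad T_k(R)-R=-\frac{R^2-2uR+yk}{R-k}.
\end{align}

If $t_k>0$, then $T_k$ fixes $r_k$, and $|r_k|^2=yk$, $|r_k-y|^2=ya_k$. The triangle with vertices $0,y,r_k$ gives
\begin{align}\label{eq:triangle}
\chi_k=\psi'_k-\psi_k,\qquad\sin^2\psi_k=\frac{t_k}k,\qquad\sin^2\psi_k'=\frac{t_k}{a_k},\qquad\sin^2\chi_k=\frac{yt_k}{ka_k}.
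\end{align}
Since $T_k'(r_k)=k(r_k-y)^2/(a_kr_k^2)=e^{2i\chi_k}$, we get $\hat T_k(\vt)=\vt+2\chi_k$. We also note that
\begin{align}\label{eq:dchi}
\partial_y\chi_k=\frac1{2\sqrt{yt_k}}.
\end{align}

If $t_k<0$, the fixed points $u\pm\sqrt{y|t_k|}$ are real and have the angles $\pi/2$ and $3\pi/2$. For $u<0$ they are negative. For $u>0$ they exceed $k$, because $k<u^2/y<u$ and the quadratic in \eqref{eq:fixed} is positive at $R=k$. Thus $\chi_k=\pi\mathbf 1_{\{u>0\}}$, and \eqref{eq:floor} and \eqref{eq:fixed} show that
\begin{align}\label{eq:hyp}
\hat T_k-2\chi_k\text{ fixes each point of }\tfrac\pi2+\pi\ZZ\text{ and moves those of }(\tfrac\pi2,\tfrac{3\pi}2)\text{ in the direction }\sgn u.
\end{align}
In this case $\sin^{-2}\psi_k=k/|t_k|+2$ and $\sin^{-2}\psi'_k=a_k/|t_k|+2$.

Call $k\in\{2,\dots,n-1\}$ \emph{elliptic} if $t_k\ge2$ and \emph{hyperbolic} if $t_k\le-1$. Each kind forms an interval, and at most five indices in $\{1,\dots,n\}$ are of neither kind. Let $\vt_k$ be the $r_k$-angle of $S_k$. By \eqref{eq:split}, along each of the two intervals we can choose real representatives with
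\begin{gather}\label{eq:phase}
\vt_k=\hat T_k\circ\Phi^{\psi_k}_{\eta_k}\circ\Phi^{\psi_k'}_{\eta_k'}\circ\Phi^{\pi/2}_{\eta_k''}(\vt_{k-1}),\\
\eta_k=\frac{\log(k/B_k)}{\sin\psi_k},\qquad\eta_k'=\frac{\log(A_k/a_{k-1})}{\sin\psi_k'},\qquad\eta_k''=\frac12\log\frac{t_{k-1}}{t_k}.\notag
\end{gather}
The flow with time $\eta_k''$ accounts for the change of reference point from $r_{k-1}$ to $r_k$.

For $\alpha\ge\beta'$, the logarithm of a $\mathrm{Gamma}(\alpha)$ variable has mean $\log\alpha-\frac1{2\alpha}+O(\alpha^{-2})$, variance $\alpha^{-1}+O(\alpha^{-2})$, and $l$-th cumulant $O(\alpha^{1-l})$ for $l\ge3$. Put $v_k=1/|t_k|+1/k$. Then each of the three times $\eta$ in \eqref{eq:phase} satisfies $|\EE\eta|\le Cv_k$ and $\EE\eta^{2l}\le C_lv_k^l$.

Now let $\Psi$ be a fixed smooth nondecreasing function with $\Psi(\vt+2\pi)=\Psi(\vt)+2\pi$, for instance the identity. By Taylor's formula, the increment $\Delta=\Psi(\Phi_\eta^\psi(\vt))-\Psi(\vt)$ along any of the three flows satisfies, uniformly in $\vt$,
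\begin{align}\label{eq:increments}
|\Delta|\le2\pi,\qquad|\EE\Delta|\le Cv_k,\qquad\EE\Delta^{2l}\le C_lv_k^l.
\end{align}
For elliptic $k$ we need more precise values. Since $t_k\le k\le a_k$, the following hold up to errors $O(t_k^{-2})$:
\begin{align}\label{eq:moments}
\EE\eta_k=\frac{\sin\psi_k}{\beta t_k},\qquad\EE\eta_k'=\frac{(\beta-1)\sin\psi_k'}{\beta t_k},\qquad\eta_k''=-\frac1{2t_k},\qquad\EE\eta_k^2=\EE\eta_k'^2=\frac2{\beta t_k}.
\end{align}
The third and fourth moments of $\eta_k$ and $\eta_k'$ are $O(t_k^{-2})$.

\section{Proofs}\label{sec:proofs}

\subsection{Overview of the proof strategy}

As in \cite{Duy18}, we separate the weights from the eigenvalues and write
\begin{align*}
\mu_n-\sigma_{\tau_n}=(\mu_n-\bar\mu_n)+(\bar\mu_n-\sigma_{\tau_n}).
\end{align*}
The first term produces the rate function. Most of the work goes into showing that the second term is negligible at every moderate speed. For functions of finite $s$-variation, this follows from an exponential moment of the counting function. For Borel functions, we combine Theorem \ref{thm:TV} with an inequality that compares the eigenvalues to independent samples from $\EE\mu_n$.

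\subsection{Proof of Theorem \ref{thm:TV} (mean spectral measure)}

The density of $\EE\hat\mu_n$ at $y$ is the expectation of a function of $\vt_{n-1}$, and a uniform angle would give essentially $\hat\sigma(y)$. We therefore estimate the Fourier coefficients $\phi_k(j)=\EE e^{ij\vt_k}$, first for small and then for large $j$. For $t_k>0$, the relevant large parameter is
\begin{align*}
N_k=t_k\sin\chi_k=\sqrt{\frac{yt_k^3}{ka_k}}\le t_k.
\end{align*}

\begin{lem}\label{lem:low}
Let $0<\kappa<\min(1,2/\beta)$. For $j\ge1$ and $1\le k<n$ with $t_k>0$, we have $|\phi_k(j)|\le Cj^4N_k^{-\kappa}$.
\end{lem}

\begin{proof}
Let $k$ be elliptic and let $g$ be smooth and $2\pi$-periodic. We have $\partial_\eta^l(g\circ\Phi_\eta^\psi)=(X_\psi^lg)\circ\Phi^\psi_\eta$. By Taylor's formula and \eqref{eq:moments}, each flow in \eqref{eq:phase} acts on $g$ in expectation as $g+t_k^{-1}\mathcal Bg+O(t_k^{-2}\|g\|_{C^4})$, with a differential operator $\mathcal B$ of order at most two. It also acts as $g+O(t_k^{-1}\|g\|_{C^2})$. We compose the three flows and apply the second estimate to the terms $\mathcal Bg$. This gives
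\begin{gather}\label{eq:generator}
\EE g(\vt_k-2\chi_k)=\EE\big(g+t_k^{-1}\mathcal A_kg\big)(\vt_{k-1})+O(t_k^{-2}\|g\|_{C^4}),\\
\mathcal A_k=\frac1\beta\Big(X_{\psi_k}^2+X_{\psi_k'}^2+\sin\psi_k\,X_{\psi_k}+(\beta-1)\sin\psi_k'\,X_{\psi_k'}\Big)-\frac12X_{\pi/2}.\notag
\end{gather}
For $e_j(\vt)=e^{ij\vt}$ we have $X_\psi e_j=ij\big(\cos\psi\,e_j-\frac12e^{-i\psi}e_{j+1}-\frac12e^{i\psi}e_{j-1}\big)$. Hence $\mathcal A_ke_j=\sum_{|l|\le2}c_{k,l}e_{j+l}$, where each $c_{k,l}$ is a trigonometric polynomial in $(\psi_k,\psi_k')$ of bounded degree, with coefficients $O(j^2)$ that do not depend on $k$. The first order terms contribute neither to $\Re c_{k,0}$ nor to $c_{k,\pm2}$. Using \eqref{eq:triangle}, we find
\begin{align}
\Re c_{k,0}&=-\frac{j^2}\beta\big(1+\cos^2\psi_k+\cos^2\psi_k'\big)=-\frac{j^2t_k}\beta\Big(\frac3{t_k}-\frac1k-\frac1{a_k}\Big),\label{eq:c0}\\
c_{k,\pm2}&=-\frac{j(j\pm1)}{4\beta}\,e^{\mp2i\psi_k'}\big(1+e^{\pm2i\chi_k}\big).\label{eq:c2}
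\end{align}
The last bracket in \eqref{eq:c0} equals $2\partial_k\log N_k$ and lies in $[1/t_k,3/t_k]$. So $\delta_k=\log(N_k/N_{k-1})$ satisfies $1/(2t_k)\le\delta_k\le C/t_k$ and $\Re c_{k,0}/t_k=-2j^2\delta_k/\beta+O(j^2t_k^{-2})$. Since $|1+z|\le1+\Re z+|z|^2/2$ and $\kappa<2/\beta$,
\begin{align}\label{eq:contraction}
|1+c_{k,0}/t_k|\le e^{-\kappa\delta_k}+Cj^4t_k^{-2}.
\end{align}

To remove the terms with $l\ne0$, define for $t_k>0$
\begin{align*}
d_{k,\pm1}=\frac{c_{k,\pm1}}{t_k(1-e^{\pm2i\chi_k})},\qquad d_{k,\pm2}=-\frac{j(j\pm1)e^{\mp2i\psi_k'}}{4\beta t_k(1-e^{\pm2i\chi_k})}.
\end{align*}
Then $d_{k,l}(1-e^{2il\chi_k})=c_{k,l}/t_k$ for all four values of $l$. Here the last factor in \eqref{eq:c2} has cancelled the resonance at $\chi_k=\pi/2$. Each $N_kd_{k,l}$ is a trigonometric polynomial of the same kind as $c_{k,l}$. In an elliptic step, $\Re r_k$ does not change and $\log\Im r_k$ changes by $O(1/t_k)$, so $\psi_k$ and $\psi_k'$ change by $O(1/t_k)$. Therefore
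\begin{align}\label{eq:d}
|d_{k,l}|\le\frac{Cj^2}{N_k},\qquad|d_{k,l}-d_{k-1,l}|\le\frac{Cj^2}{t_kN_k}.
\end{align}
Put $\tilde\phi_k=\phi_k(j)+\sum_{l\ne0}d_{k,l}\phi_k(j+l)$. We use \eqref{eq:generator} for the first term, and $\phi_k(j+l)=e^{2i(j+l)\chi_k}\phi_{k-1}(j+l)+O(j^2/t_k)$ for the others. With \eqref{eq:d}, this yields
\begin{align}
e^{-2ij\chi_k}\tilde\phi_k&=\Big(1+\frac{c_{k,0}}{t_k}\Big)\phi_{k-1}(j)+\sum_{l\ne0}d_{k,l}\phi_{k-1}(j+l)+O\Big(\frac{j^4}{t_kN_k}\Big)\notag\\
&=\Big(1+\frac{c_{k,0}}{t_k}\Big)\tilde\phi_{k-1}+O\Big(\frac{j^4}{t_kN_k}\Big).\label{eq:normalform}
\end{align}

The lemma is trivial if $N_k<j^2$. Otherwise, let $k_1$ be the first index with $t_{k_1}>0$ and $N_{k_1}\ge j^2$. Then $t_{k_1}\ge1$, so all later indices below $n$ are elliptic. We also have $N_{k_1}\le3j^2$, because either $t_{k_1}<2$ or $N_{k_1}\le2^{3/2}N_{k_1-1}$. For $k\ge k_1$, \eqref{eq:d} gives $|\tilde\phi_k|\le C$. Hence \eqref{eq:contraction} and \eqref{eq:normalform} imply, for $k>k_1$,
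\begin{align*}
N_k^\kappa|\tilde\phi_k|\le N_{k-1}^\kappa|\tilde\phi_{k-1}|+Cj^4N_k^{\kappa-1}\delta_k.
\end{align*}
Since $\sum_{k>k_1}N_k^{\kappa-1}\delta_k\le\int_1^\infty N^{\kappa-2}dN<\infty$, we get $N_k^\kappa|\tilde\phi_k|\le Cj^4$. Finally, $|\tilde\phi_k-\phi_k(j)|\le Cj^2/N_k$.
\end{proof}

For the rest of this subsection, fix a small $\eps>0$ and abbreviate $t=t_{n-1}$, $N=N_{n-1}$ and $r=r_{n-1}$. We call $y$ a \emph{bulk point} if $t>0$ and $N\ge n^{2\eps}$. For such points, $y\asymp p$, $t\ge n^{2\eps}$ and $N\asymp t^{3/2}/\sqrt n$.

For large $j$ we move the gamma variables into the complex plane, in the spirit of McBryan and Spencer \cite{MS77}. For the circular ensemble, related bounds on densities of phases are obtained in \cite{CMNN26}.

\begin{lem}\label{lem:high}
For all bulk points $y$ and all $j\ge n^\eps$, we have $|\phi_{n-1}(j)|\le Cn^{-3}$.
\end{lem}

\begin{proof}
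Let $L=\lfloor tn^{-\eps}\rfloor$ and $m=n-1-L$. We divide $B_k$ and $A_{k+1}$ by $z$ for $m\le k\le n-2$. The recursion \eqref{eq:riccati} becomes
\begin{align*}
R_m^z=R_m,\qquad R_{k+1}^z=y-\frac{A_{k+1}}{z-B_k/R_k^z}.
\end{align*}
Put $S^z=T_{n-1}\big((n-1)R_{n-1}^z/B_{n-1}\big)$ and $F(z)=(S^z-r)/(S^z-\bar r)$. By induction, $\Im z>0$ implies $\Im R_k^z>0$ for $k>m$. So $F$ is a rational function with $|F|\le1$ on the upper half-plane, $|F|=1$ on $\RR$, and $F(1)=e^{i\vt_{n-1}}$.

\emph{Step 1: real $z$.} Let $\delta=L^{-1}\sqrt{t/y}=O(n^{-\eps})$ and $z=1+\delta s$ with $s\in[0,2\pi]$. The variables $zR_k^z$ obey \eqref{eq:riccati} with $zy$ in place of $y$. On $[y,zy]$ we have $|u|\le C\sqrt{ny}$, and hence $|\partial_yt_k|\le C\sqrt{n/y}$. So $t_k$ varies there by at most
\begin{align*}
C\sqrt{nt}/L\le Ctn^\eps/N\le Ctn^{-\eps}.
\end{align*}
Thus $t_k=t(1+O(n^{-\eps}))$ on $[y,zy]$ for $m\le k\le n-1$. From the definition of $r_k$ and from \eqref{eq:dchi},
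\begin{align}\label{eq:shift}
\frac{r_k(zy)}z=r_k(y)+O\big(n^{-\eps}\Im r_k(y)\big),\qquad2\sum_{k=m}^{n-2}\big(\chi_k(zy)-\chi_k(y)\big)=s+O(n^{-\eps}).
\end{align}
By the first relation, the $r_k(zy)$-angle of $zR$ and the $r_k(y)$-angle of $R$ differ by $O(n^{-\eps})$, uniformly in $R$. We use this at $k=m$ and $k=n-1$, and the phase recursion at $zy$ in between. Writing $\vt_*$ for the $r_m(y)$-angle of $R_m$, we obtain modulo $2\pi$
\begin{align*}
\arg F(z)=\vt_*+2\sum_{k=m}^{n-2}\chi_k(zy)+2\chi_{n-1}(y)+M_z+O(n^{-\eps}).
\end{align*}
Here $M_z$ is a sum of $3L+1$ increments along flows, each satisfying \eqref{eq:increments} conditionally on the past, with $v_k\le C/t$. Burkholder's inequality gives $\EE M_z^{2l}\le C_l(L/t)^l$. Together with \eqref{eq:shift}, this shows
\begin{align*}
\EE\big|F(1+\delta s)-e^{is}F(1)\big|^{2l}\le C_ln^{-l\eps}.
\end{align*}
Take $l\ge6/\eps$. By the inequalities of Jensen and Markov, outside an event of probability $Cn^{-6}$,
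\begin{align}\label{eq:winding}
\frac1{2\pi}\int_0^{2\pi}\big|F(1+\delta s)-e^{is}F(1)\big|^2ds\le\frac14.
\end{align}

\emph{Step 2: complex $z$.} Let $\omega=(Ly)^{-1/2}=\delta\sqrt{L/t}$ and $z_0=1+i\omega$. If \eqref{eq:winding} holds, then $s\mapsto F(1+\delta s)$ has distance at least $1/2$ from every constant in $L^2(ds/2\pi)$. The Poisson formula then gives
\begin{align*}
1-|F(z_0)|^2=\int_\RR|F(z)-F(z_0)|^2\frac{\omega\,dz}{\pi((z-1)^2+\omega^2)}\ge\frac{c\,\omega}\delta\ge cn^{-\eps/2}.
\end{align*}
Hence $\EE|F(z_0)|^{2j}\le Cn^{-6}$ for $j\ge n^\eps$.

\emph{Step 3: change of variables.} The sum $Z=\beta'\sum_{k=m}^{n-2}(B_k+A_{k+1})$ is $\mathrm{Gamma}(\alpha)$ distributed with $\alpha\le CLy$. For $z>0$, rescaling the $2L$ variables shows that
\begin{align*}
\phi_{n-1}(j)=\EE\big[F(z)^jW(z)\big],\qquad W(z)=z^{-\alpha}e^{(1-1/z)Z}.
\end{align*}
By dominated convergence, the right side is continuous on $\{\Re z>0,\ \Im z\ge0\}$ and holomorphic in the interior. It is constant on $(0,\infty)$, so by Schwarz reflection the identity also holds at $z_0$. Since $\EE|W(z_0)|^2=(1-\omega^2)^{-\alpha}\le C$, the Cauchy-Schwarz inequality completes the proof.
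\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
We first compute the density $\varrho$ of $\EE\hat\mu_n$ by averaging over $A_n$. Let $g$ be the density of $\Lambda=\log(A_n/a_{n-1})$. Where $S_{n-1}(y)<y$, put $\ell(y)=-\log(1-S_{n-1}(y)/y)$, so that $R_n(y)=y(1-e^{\Lambda-\ell(y)})$. By \eqref{eq:stieltjes}, the atoms of $\hat\mu_n$ are the solutions of $\ell(y)=\Lambda$, and their weights are $1/R_n'(y)=1/(y\ell'(y))$. The variable $\Lambda$ is independent of the function $\ell$. Integrating over $\Lambda$ and substituting $\Lambda=\ell(y)$, we get
\begin{align*}
\varrho(y)=\EE H(\vt_{n-1}),\qquad H(\vt)=\frac1y\,g\big(-\log(1-S/y)\big)\mathbf 1_{\{S<y\}},\qquad S=u-\sqrt{yt}\cot(\vt/2),
\end{align*}
whenever $t>0$. Now let $y$ be a bulk point, and denote the Fourier coefficients of $H$ by $\hat H(j)$.

If $\vt$ is uniform, then $S$ has the Cauchy density $\pi^{-1}\Im(S-r)^{-1}$. The substitution $S=y(1-e^{-\ell})$ therefore gives
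\begin{align*}
\hat H(0)=-\frac1\pi\EE\Im\frac1{r'},\qquad r'=r+\theta(r-y),\qquad\theta=e^\Lambda-1.
\end{align*}
We expand
\begin{align*}
\frac1{r'}=\frac1r-\frac{\theta(r-y)}{r^2}+\frac{\theta^2(r-y)^2}{r^2r'}.
\end{align*}
Here $|r|^2=y(n-1)$, $|r-y|^2=y(p-1)$ and $|r'|\ge e^\Lambda\sqrt{yt}$, while $\EE\theta$ and $\EE[\theta^2e^{-\Lambda}]$ are $O(1/p)$. Hence
\begin{align}\label{eq:H0}
\hat H(0)=\frac{\sqrt t}{\pi(n-1)\sqrt y}+O\Big(\frac1{n\sqrt{yt}}\Big)=\hat\sigma(y)\big(1+O(1/t)\big).
\end{align}

We also need a crude bound on $H'$. With $\alpha=\beta'p$ and $\tilde\ell=\ell+\log(1-1/p)$, Stirling's formula gives
\begin{align*}
|g'(\ell)|\le Cp^{3/2}\,|e^{\tilde\ell}-1|\exp\big(-\alpha(e^{\tilde\ell}-1-\tilde\ell)\big).
\end{align*}
Treating $|\tilde\ell|\le1$ and $|\tilde\ell|>1$ separately, we obtain $|g'(\ell)|e^\ell\big(1+p(1-e^{-\ell})^2\big)\le Cp$ for all $\ell$. Furthermore,
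\begin{align*}
\frac{d\ell}{dS}=\frac{e^\ell}y,\qquad\frac{dS}{d\vt}=\frac{|S-r|^2}{2\sqrt{yt}}\le\frac{y^2(1-e^{-\ell})^2+yn}{\sqrt{yt}}.
\end{align*}
As $g$ vanishes at $\pm\infty$, the function $H$ is Lipschitz on the circle with constant $Cn/\sqrt y\le Cn^2\hat\sigma(y)$. Therefore $\sum_{j\ne0}|\hat H(j)|\le Cn^2\hat\sigma(y)$. Since $H\ge0$, we also have $|\hat H(j)|\le\hat H(0)$.

In $\varrho(y)=\sum_j\hat H(j)\phi_{n-1}(j)$ we use \eqref{eq:H0} for $j=0$, Lemma \ref{lem:low} for $0<|j|<n^\eps$, and Lemma \ref{lem:high} for the rest. As $N\le t\le n$, this gives
\begin{align}\label{eq:pointwise}
|\varrho(y)-\hat\sigma(y)|\le Cn^{5\eps}N^{-\kappa}\hat\sigma(y).
\end{align}

Finally, for $x$ in the support of $\sigma_{\tau_n}$, let $h$ be its distance to the nearest endpoint. By \eqref{eq:MP} and \eqref{eq:sigmahat}, the density of $\sigma_{\tau_n}$ is of order $\sqrt h$, and $t_n\asymp nh$. If $nh^{3/2}\ge n^{3\eps}$, then $N\asymp nh^{3/2}$ and $y$ is a bulk point. The remaining $x$ have mass $O(n^{3\eps-1})$. Both $\varrho$ and $\hat\sigma$ are probability densities, so \eqref{eq:pointwise} yields
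\begin{align*}
\|\EE\mu_n-\sigma_{\tau_n}\|_{\TV}=2\int(\hat\sigma-\varrho)_+\,dy\le Cn^{3\eps-1}+Cn^{5\eps-\kappa}\int_0^2h^{(1-3\kappa)/2}dh\le Cn^{5\eps-\kappa}.
\end{align*}
Since $\eps>0$ and $\kappa<\min(1,2/\beta)$ were arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MDP} (MDP)}

We begin with two bounds on the eigenvalues and combine them in Lemma \ref{lem:negligible}. The first concerns
\begin{align*}
D_n=n\sup_{x\in\RR}\big|\bar\mu_n((-\infty,x])-\sigma_{\tau_n}((-\infty,x])\big|.
\end{align*}
For a fixed potential, rigidity on the logarithmic scale is known \cite{BMP22}. We need an exponential moment, with no restriction on the growth of $\gamma_n$.

\begin{lem}\label{lem:count}
For every $\beta>0$ we have $\EE e^{D_n}\le n^C$.
\end{lem}

\begin{proof}
Fix $y>0$. Let $K_e$ and $K_h$ be the numbers of positive pivots with elliptic and with hyperbolic index. The flows preserve $\lfloor\vt/2\pi\rfloor$. So by \eqref{eq:floor}, step $k$ of \eqref{eq:phase} raises this integer by one if $R_k>B_k$, and leaves it unchanged otherwise. In the elliptic range this gives
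\begin{align*}
2\pi K_e=2\sum_{k\text{ elliptic}}\chi_k+M+O(1),
\end{align*}
where $M$ is the sum of the increments of $\vt$ along the flows.

In the hyperbolic range, choose $\Psi$ as in \eqref{eq:increments} and constant on $[-\pi/2,\pi/2]$. By \eqref{eq:hyp}, we have $\sgn(u)\big(\Psi(\hat T_k(\vt))-\Psi(\vt)-2\chi_k\big)\ge0$ for all $\vt$. Let $M'$ be the sum of the increments of $\Psi$ along the flows. Since $\Psi(\vt)-\vt$ is bounded,
\begin{align*}
-|M'|-C\le\sgn(u)\Big(2\pi K_h-2\sum_{k\text{ hyperbolic}}\chi_k\Big)\le0.
\end{align*}
The upper bound holds simply because $\chi_k=\pi\mathbf 1_{\{u>0\}}$.

By \eqref{eq:increments}, every increment satisfies $\EE e^{\pm\Delta}\le1+Cv_k$ conditionally on the past. The $v_k$ sum to $O(\log n)$ over both ranges. Hence $\EE e^{|M|}+\EE e^{|M'|}\le n^C$.

As a function of real $k$, the angle $\chi_k$ is continuous, constant where $t_k\le0$, and the difference of the two monotone angles $\psi_k'$ and $\psi_k$ where $t_k>0$. Thus $\sum_{k=1}^n\chi_k=\int_0^n\chi_k\,dk+O(1)$. Since $\chi_k=0$ at $y=0$, \eqref{eq:dchi} and Fubini's theorem give
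\begin{align*}
\frac1\pi\int_0^n\chi_k\,dk=n\int_0^y\hat\sigma(y')\,dy'.
\end{align*}
So the number of eigenvalues of $\mathcal L$ below $y$ differs from $n\int_0^y\hat\sigma$ by at most $(|M|+|M'|)/2\pi+C$. By the Cauchy-Schwarz inequality, this error has exponential moment at most $n^C$. By monotonicity, $D_n-1$ is at most the largest error at the $n+1$ quantiles of $\hat\sigma$ of orders $0,1/n,\dots,1$. Summing over these points proves the claim.
\end{proof}

The second bound is an application of the theory of Lorentzian polynomials \cite{BH20,ALOV24}. The inequality is the one called entropic independence in \cite{AJKPV21}. The idea of trying this theory on $\beta$-ensembles was suggested by one of the titles under which \cite{Zha26} has appeared, and we claim no novelty for the lemma.

\begin{lem}\label{lem:lorentz}
If $0<\beta\le2$ and $G\ge0$ is a bounded Borel function, then
\begin{align*}
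\EE\prod_{i=1}^nG(\tilde\lambda_i)\le\big(\EE\mu_n(G)\big)^n.
\end{align*}
\end{lem}

\begin{proof}
We use the following case of \cite[Theorems 2.25 and 2.30]{BH20}. Let $Q$ be a homogeneous multiaffine polynomial of degree $n$ in $m\ge n$ variables, all of whose $\binom mn$ coefficients are positive. If the Hessian of every partial derivative of order $n-2$ has at most one positive eigenvalue, then $Q$ is log-concave on the positive orthant. By homogeneity, $Q^{1/n}$ is then concave there.

For a positive measure $\mathsf w$, let $\mathcal Z(\mathsf w)=\int\prod_{i<j}|x_i-x_j|^\beta\,d\mathsf w^{\otimes n}$. For distinct $x_1,\dots,x_m$, consider $Q(z)=\mathcal Z(\sum_iz_i\delta_{x_i})$. Its derivative in the variables of a set $I$ with $|I|=n-2$ has as Hessian a positive multiple of
\begin{align*}
\big(h_ih_j|x_i-x_j|^\beta\big)_{i,j},\qquad h_i=\prod_{l\in I}|x_i-x_l|^\beta.
\end{align*}
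For $\beta\le2$, the matrix $(|x_i-x_j|^\beta)$ is negative semidefinite on vectors with sum zero \cite{Sch38}. So each Hessian has at most one positive eigenvalue, and $\mathcal Z^{1/n}$ is concave on finitely supported measures. Concavity extends to compactly supported measures by weak approximation, and to measures with finite moments by monotone convergence.

Let $\mathsf w$ be the one-particle weight in \eqref{eq:density}, written in the variable $\tilde\lambda$. Then
\begin{align*}
s\longmapsto\Big(\frac{\mathcal Z((1-s+sG)\mathsf w)}{\mathcal Z(\mathsf w)}\Big)^{1/n}=\Big(\EE\prod_{i=1}^n\big(1-s+sG(\tilde\lambda_i)\big)\Big)^{1/n}
\end{align*}
is concave on $[0,1]$. At $s=0$ it has value $1$ and derivative $\EE\mu_n(G)-1$. Its value at $s=1$ is therefore at most $\EE\mu_n(G)$.
\end{proof}

\begin{lem}\label{lem:negligible}
Let $f\in\mathcal F_\beta$ have compact support, and let $b_n\ge1$ satisfy $b_n/n\to0$. Then for all $\eps>0$,
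\begin{align*}
\lim_{n\to\infty}\frac1{b_n}\log P\Big(|\bar\mu_n(f)-\sigma_{\tau_n}(f)|>\eps\sqrt{b_n/n}\Big)=-\infty.
\end{align*}
\end{lem}

\begin{proof}
First let $\beta$ be arbitrary and let $f$ have finite $s$-variation, $1\le s<2$. Order the eigenvalues increasingly. For $U\in(0,1)$, let $x_i$ be the quantile of $\sigma_{\tau_n}$ of order $(i-U)/n$. The counting functions of $(\tilde\lambda_i)$ and $(x_i)$ differ by at most $D_n+1$. So the half-open intervals between $\tilde\lambda_i$ and $x_i$ cover each point at most $D_n+1$ times, and they split into at most $D_n+1$ families of disjoint intervals. Hence $\sum_i|f(\tilde\lambda_i)-f(x_i)|^s\le C(D_n+1)$. H\"older's inequality and integration over $U$ give
\begin{align*}
|\bar\mu_n(f)-\sigma_{\tau_n}(f)|\le C\big((D_n+1)/n\big)^{1/s}.
\end{align*}
The event in the lemma thus forces $D_n+1\ge cb_n(n/b_n)^{1-s/2}$. Note that $\log n\le b_n(1+\log(n/b_n))$. By Lemma \ref{lem:count}, the expression under the limit is at most
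\begin{align*}
C\big(1+\log(n/b_n)\big)-c(n/b_n)^{1-s/2}\longrightarrow-\infty.
\end{align*}

Now let $\beta\le2$ and let $f$ be bounded and Borel. Given $v>0$, write $f=f_0+h$, where $f_0$ is a step function and $\sigma_\tau(h^2)<v$. The first part applies to $f_0$. By Scheff\'e's lemma, $\sigma_{\tau_n}\to\sigma_\tau$ in total variation. So Theorem \ref{thm:TV} with $\kappa>1/2$ gives, for large $n$,
\begin{align*}
\EE\mu_n(h^2)\le v,\qquad|\EE\mu_n(h)-\sigma_{\tau_n}(h)|\le x_n:=\tfrac\eps3\sqrt{b_n/n}.
\end{align*}
Put $\bar h=h-\EE\mu_n(h)$. Lemma \ref{lem:lorentz} and the bound $e^x\le1+x+x^2$ for $|x|\le1$ show that $\EE e^{n\theta\bar\mu_n(\bar h)}\le e^{n\theta^2v}$ whenever $|\theta|\|\bar h\|_\infty\le1$. We choose $\theta=\pm x_n/(2v)$, which tends to zero, and obtain
\begin{align*}
P\big(|\bar\mu_n(\bar h)|>x_n\big)\le2\exp\big(-\eps^2b_n/(36v)\big).
\end{align*}
The upper limit in the lemma is therefore at most $\log3-\eps^2/(36v)$. Now let $v\to0$.
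\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MDP}]
By the Chernoff bound, outside an event of probability $Cne^{-cn}$ we have $|A_k-a_k|\le\sqrt{np}$ and $B_k\le2n$ for all $k$. Then $(\mathcal L-p)/\sqrt{np}$ has diagonal entries bounded by $4$ and off-diagonal entries bounded by $2$, so all $\tilde\lambda_i$ lie in $[-8,8]$. This interval also supports $\sigma_{\tau_n}$. Since $b_n/n\to0$, we may replace any test function $f$ by $f\mathbf 1_{[-8,8]}$.

Write $w_i=G_i/\sum_lG_l$ with independent $\mathrm{Gamma}(\beta')$ variables $G_i$, independent of the eigenvalues. Put $\bar f=f-\bar\mu_n(f)$. Then
\begin{align}\label{eq:decomposition}
\nu_n(f)=\frac{n\beta'}{\sum_lG_l}\,Y_n(f)+\sqrt{\frac{n\beta'}{b_n}}\,(\bar\mu_n-\sigma_{\tau_n})(f),\qquad Y_n(f)=\frac{\sum_iG_i\bar f(\tilde\lambda_i)}{\sqrt{n\beta'b_n}}.
\end{align}
Since $\sum_i\bar f(\tilde\lambda_i)=0$, we have, uniformly in the eigenvalues,
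\begin{align*}
\frac1{b_n}\log\EE\big[e^{b_nY_n(f)}\,\big|\,\tilde\lambda\big]=-\frac{\beta'}{b_n}\sum_{i=1}^n\log\Big(1-\sqrt{\frac{b_n}{n\beta'}}\,\bar f(\tilde\lambda_i)\Big)=\frac12\bar\mu_n(\bar f^2)+O\big(\sqrt{b_n/n}\big).
\end{align*}
The variable $\bar\mu_n(\bar f^2)$ is bounded. By Lemma \ref{lem:negligible} for $f$ and $f^2$, it converges to $V(f)$ superexponentially at speed $b_n$. Hence
\begin{align}\label{eq:mgf}
\lim_{n\to\infty}\frac1{b_n}\log\EE e^{b_nY_n(f)}=\frac12V(f).
\end{align}

Fix $f_1,\dots,f_d\in\mathcal F_\beta$ and let $\Pi\nu=(\nu(f_1),\dots,\nu(f_d))$. As $Y_n$ is linear, \eqref{eq:mgf} and the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ10} give the LDP for $(Y_n(f_l))_{l\le d}$, with good rate function
\begin{align*}
\mathcal I_\Pi(x)=\sup_{\theta\in\RR^d}\Big\{\langle\theta,x\rangle-\frac12V\Big(\sum_l\theta_lf_l\Big)\Big\}=\inf\{\mathcal I(\nu):\Pi\nu=x\}.
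\end{align*}
The second equality follows by projecting $d\nu/d\sigma_\tau$ onto the span of the functions $f_l-\sigma_\tau(f_l)$ in $L^2(\sigma_\tau)$. This also shows that a finite infimum is attained. In \eqref{eq:decomposition}, $Y_n(f)$ is exponentially tight, and its prefactor tends to $1$ with exponentially small error probabilities in $n$. The last term is negligible by Lemma \ref{lem:negligible}. So $\Pi\nu_n$ is exponentially equivalent to $(Y_n(f_l))_{l\le d}$ and satisfies the same LDP \cite[Theorem 4.2.13]{DZ10}.

We conclude with the projective argument of Dawson and G\"artner. The set $K_a=\{\mathcal I\le a\}$ is compact, being a continuous image of a weakly compact ball in the mean zero subspace of $L^2(\sigma_\tau)$. The lower bound holds because the sets $\Pi^{-1}(O)$ with $O$ open form a base of the topology, and $\mathcal I_\Pi(\Pi\nu)\le\mathcal I(\nu)$. For the upper bound, let $0\le a<\inf_{\overline\Gamma}\mathcal I$. Cover $K_a$ by finitely many basic sets that miss $\Gamma$. Their union is again of the form $\Pi^{-1}(O)$, and $O\supset\Pi K_a=\{\mathcal I_\Pi\le a\}$. Therefore
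\begin{align*}
\limsup_{n\to\infty}\frac1{b_n}\log P(\nu_n\in\Gamma)\le\limsup_{n\to\infty}\frac1{b_n}\log P(\Pi\nu_n\notin O)\le-a,
\end{align*}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sc}]
The semicircle density is absolutely continuous, so its translates are differentiable in $L^1(\RR)$. Hence \eqref{eq:MP} gives, in total variation,
\begin{align}\label{eq:derivative}
\frac{\sigma_{\tau_n}-\musc}{\sqrt{\tau_n}}\longrightarrow\frac1{2\pi}\Big(\frac x{\sqrt{4-x^2}}-x\sqrt{4-x^2}\Big)\mathbf 1_{(-2,2)}(x)\,dx=\rho_1.
\end{align}
Since $\sqrt{n\beta'\tau_n/b_n}=\xi_n$, the measure in the corollary differs from $\nu_n+\rho_\xi$ by a deterministic measure on $[-8,8]$ whose total variation tends to zero. The finite-dimensional projections of the two sequences are thus exponentially equivalent, and the last step of the previous proof applies again.
\end{proof}

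\subsection{Proof of Theorem \ref{thm:CLT} (CLT)}

The truncation of $f$, Lemma \ref{lem:negligible}, \eqref{eq:decomposition} and \eqref{eq:mgf} remain valid for $b_n=1$. Applying \eqref{eq:mgf} to all multiples of $f$, we see that the moment generating function of $Y_n(f)$ converges to that of $\mathcal N(0,V(f))$. In \eqref{eq:decomposition}, the prefactor tends to $1$ and the last term tends to $0$ in probability. This proves the first statement. In the second, we have $\tau=0$ and $\sqrt{n\beta'\tau_n}\to\zeta$, so it follows from \eqref{eq:derivative}.\qed

\subsection{On large $\beta$, proof of Proposition \ref{prop:fail}}\label{sec:failproof}

Let $\varrho_n^G$ be the one-particle density of the Gaussian ensemble, whose joint density is proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_ie^{-n\beta x_i^2/4}$. Let $\beta\ge4$ be even. By \cite[Section 3.1]{DF06}, for each $x\in(-2,2)$,
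\begin{align*}
\varrho_n^G(x)=\frac{\sqrt{4-x^2}}{2\pi}-n^{-2/\beta}\Big(a(x)\cos\big(2\pi nF_{\rm sc}(x)+\varphi(x)\big)+o(1)\Big).
\end{align*}
Here $F_{\rm sc}$ is the distribution function of $\musc$, and $a>0$ and $\varphi$ are continuous. By Egorov's theorem, the $o(1)$ is uniform on a set $E\subset[-1,1]$ of positive measure. By the Riemann-Lebesgue lemma, $\int_E\cos^2(2\pi nF_{\rm sc}+\varphi)\,dx\to|E|/2$. So the total variation distance between $\varrho^G_n(x)\,dx$ and $\musc$ is at least $cn^{-2/\beta}$.

For fixed $n$ and $\gamma\to\infty$, the joint density of $(\tilde\lambda_i)$ converges in $L^1$ to the Gaussian one, by dominated convergence in \eqref{eq:density}. We may therefore choose $\gamma_n\ge n^2$ so large that $\|\EE\mu_n-\varrho_n^G\,dx\|_{\TV}$ and $\|\sigma_{\tau_n}-\musc\|_{\TV}$ are at most $1/n$. Then
\begin{align*}
\|\EE\mu_n-\sigma_{\tau_n}\|_{\TV}\ge cn^{-2/\beta},
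\end{align*}
which is the optimality claimed after Theorem \ref{thm:TV}.

For $\beta\ge6$ and $b_n=n^{1/4}$, we get $\|\EE\nu_n\|_{\TV}\ge cn^{3/8-1/3}\to\infty$. By the Banach-Steinhaus theorem, there is a bounded continuous $f$ with $\sup_n|\EE\nu_n(f)|=\infty$. On the other hand,
\begin{align*}
|\EE\nu_n(f)|\le1+C\sqrt n\,P(|\nu_n(f)|\ge1).
\end{align*}
So $P(|\nu_n(f)|\ge1)\ge n^{-1/2}$ for infinitely many $n$, and the proposition follows.\qed

\begin{thebibliography}{AJKPV21}\small

\bibitem[AJKPV21]{AJKPV21} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Entropic independence I. arXiv:2106.04105, 2021.

\bibitem[ALOV24]{ALOV24} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.} 199, 2024.

\bibitem[BH20]{BH20} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.

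\bibitem[BMP22]{BMP22} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.

\bibitem[BY88]{BY88} Z. D. Bai and Y. Q. Yin. Convergence to the semicircle law. \emph{Ann. Probab.} 16, 1988.

\bibitem[CMNN26]{CMNN26} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali. Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble. arXiv:2611.02205, 2026.

\bibitem[dA94]{dA94} A. de Acosta. Projective systems in large deviation theory II: some applications. In \emph{Probability in Banach Spaces 9}. Birkh\"auser, 1994.

\bibitem[DE02]{DE02} I. Dumitriu and A. Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.} 43, 2002.

\bibitem[DF06]{DF06} P. Desrosiers and P. J. Forrester. Hermite and Laguerre $\beta$-ensembles: asymptotic corrections to the eigenvalue density. \emph{Nuclear Phys. B} 743, 2006. arXiv:math-ph/0509021.

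\bibitem[Duy18]{Duy18} T. K. Duy. On spectral measures of random Jacobi matrices. \emph{Osaka J. Math.} 55, 2018. arXiv:1601.01146.

\bibitem[DZ10]{DZ10} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 2010.

\bibitem[ES16]{ES16} L. Erd\H{o}s and D. Schr\"oder. Fluctuations of functions of Wigner matrices. \emph{Electron. Commun. Probab.} 21, 2016.

\bibitem[GN25]{GN25} H. G\"otz and J. Nagel. Nonstandard large and moderate deviations for the Laguerre ensemble. arXiv:2503.15347, 2025.

\bibitem[GN26]{GN26} H. G\"otz and J. Nagel. A large deviation principle for the Gaussian beta ensemble in the high temperature regime. arXiv:2609.24731, 2026.

\bibitem[GR11]{GR11} F. Gamboa and A. Rouault. Large deviations for random spectral measures and sum rules. \emph{Appl. Math. Res. Express}, 2011.

\bibitem[JL15]{JL15} T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.

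\bibitem[JV11]{JV11} S. Jacquot and B. Valk\'o. Bulk scaling limit of the Laguerre ensemble. \emph{Electron. J. Probab.} 16, 2011.

\bibitem[LP25]{LP25} G. Lambert and E. Paquette. Bulk asymptotics of the Gaussian $\beta$-ensemble characteristic polynomial. arXiv:2508.01458, 2025.

\bibitem[MMW23]{MMW23} Y. Ma, Y.-H. Mao and S. Wang. Nonstandard limit theorems and large deviation for beta-Jacobi ensembles with a different scaling. arXiv:2307.15321, 2023.

\bibitem[MS77]{MS77} O. A. McBryan and T. Spencer. On the decay of correlations in $SO(n)$-symmetric ferromagnets. \emph{Comm. Math. Phys.} 53, 1977.

\bibitem[Nag13]{Nag13} J. Nagel. Moderate deviations for spectral measures of random matrix ensembles. arXiv:1308.5516, 2013.

\bibitem[ORS11]{ORS11} S. O'Rourke, D. Renfrew and A. Soshnikov. Fluctuations of matrix entries of regular functions of sample covariance random matrices. arXiv:1106.0320, 2011.

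\bibitem[Sch38]{Sch38} I. J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} 44, 1938.

\bibitem[VV09]{VV09} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177, 2009.

\bibitem[Zha26]{Zha26} A. Zhang. Almost-optimal bulk regularity conditions in the CLT for G$\beta$E. Also titled: Almost-optimal CLT for G$\beta$E via Lorentzian polynomials. arXiv:2610.24211, 2026.

\end{thebibliography}

\end{document}
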